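# The complexity of recognising character tables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of deciding whether a matrix is the character table of a finite group, which is the algorithmic form of Brauer's Problem 6. If $n$ is the group order prescribed by the matrix, the question can be decided in time $2^{O(\log^3 n)}$, up to a polynomial in the input size. Assuming the Exponential Time Hypothesis, time $2^{o(\log^3 n/\log\log n)}$ does not suffice, even when $n$ is a power of a fixed odd prime and the matrix has at least $\sqrt n$ rows. Under this hypothesis, therefore, no criterion that can be tested in polynomial time characterises character tables, and a group cannot be reconstructed from its character table in time polynomial in its order.

We also prove, without any hypothesis, that being a character table is not a local property. There are matrices that belong to no group, although any $\Omega(\log^3 n/\log\log n)$ of their rows are irreducible characters of a common group of order $n$.

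## 1 Introduction

The character table of a finite group satisfies many identities and integrality conditions. Its rows are orthogonal, the product of two rows is a non-negative integer combination of rows, and the class multiplication coefficients computed from it are non-negative integers. Problem 6 in Brauer's list of 1963 [4] asks for conditions on a complex matrix that are both necessary and sufficient for it to be a character table.

The familiar conditions are not sufficient. Brauer [5] studied arrays that resemble character tables under the name *pseudo groups*, and Gagola [10] studied *formal character tables*. More recently, Sambale [18] proved that a missing row or column of a character table is determined by the rest of the table; matrices that belong to no group occur in his work as well. Computational work has addressed other questions, such as computing the table of a given group [2], deciding which small groups share a table [7], and evaluating individual entries [13].

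Brauer did not specify what should count as a condition, and some restriction is needed. The first column determines the order of the group, so one can always search through all multiplication tables of that order. A natural requirement is that the condition can be tested in time polynomial in the size of the matrix, as is the case for the conditions listed above. We prove that no such characterisation exists, assuming the Exponential Time Hypothesis (ETH). In fact, we determine the exponent of the optimal running time up to a factor $\log\log n$. We are not aware of an earlier superpolynomial lower bound for this problem.

In the following, a *table* is a square matrix whose first column consists of positive integers. Its *order* is the sum of the squares of these integers, and $|T|$ denotes the representation size of a table $T$ (see Section 2).

**Theorem 1.** *Consider the following problem.*

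> **Input:** A table $T$ of order $n$.
>
> **Question:** Is $T$ the character table of a finite group?

1. *The problem can be solved in time $|T|^{O(1)}\,2^{O(\log^3 n)}$.*
2. *Assume ETH, and let $p$ be an odd prime. There is a constant $c>0$ such that no algorithm with running time*
$$|T|^{O(1)}\,2^{c\log^3 n/\log\log n}$$
*distinguishes character tables of groups of exponent $p$ and nilpotency class at most two from tables that belong to no group. This holds even for tables with at least $\sqrt n$ rows.*

For tables with at least $\sqrt n$ rows the problem is in NP, so an unconditional lower bound of this kind would separate P from NP. Our construction does, however, give an unconditional result about conditions that inspect few characters at a time.

**Theorem 2.** *For every odd prime $p$ there are a constant $c>0$ and tables $T$ of arbitrarily large $p$-power order $n$ with the following properties.*

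- *$T$ is not a character table.*
- *The columns of $T$ can be identified with the blocks of a partition of an $n$-element set $\Omega$ so that any at most $c\log^3n/\log\log n$ rows, viewed as functions on $\Omega$, are irreducible characters of some group with underlying set $\Omega$.*

The lower bound uses the fact that character tables of $p$-groups of class two can contain very little information about the group. This is well known for Camina groups and related classes; see Lewis [15, 16]. By Baer's correspondence [3], a group of exponent $p$ and class two is described by a linear family of alternating forms. Its character table depends only on the radicals of these forms, a special case of the orbit method (see, e.g., [17]).

We prescribe the radicals so that they force part of the family to be a given matrix of linear forms, up to a change of basis. The remaining part contains an unknown trilinear form, of which the table records only that certain values are non-zero. Non-singularity conditions over finite fields are a known source of NP-hardness [6]. The difficulty here is that the table records the radical of *every* linear combination of the forms. All of these radicals have to be written down without knowing a solution.

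Section 2 fixes conventions. In Section 3 we translate the recognition problem into linear algebra. Section 4 encodes graph colouring by quadrics in few variables, and Section 5 constructs the radicals. The lower bound, its consequences, and Theorem 2 are proved in Section 6, and the upper bound in Section 7. Section 8 lists some open problems.

## 2 Groups, Characters, Tables

All groups are finite and all characters are complex. Logarithms are to base two, and $[r]=\{1,\dots,r\}$.

The entries of a table lie in a cyclotomic field $\mathbb Q(e^{2\pi i/h})$. The number $h$ is given in unary, and each entry is given by its rational coordinates in the power basis. A table *is a character table* if it is obtained from some group by ordering its irreducible characters and its conjugacy classes, with the identity class first. In that case the order of the table is the order of the group.

ETH [14] asserts that for some $\delta>0$, 3-SAT with $m$ variables cannot be solved in time $O(2^{\delta m})$. We use the following standard consequence; see [8, Section 2].

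**Lemma 3.** *Assuming ETH, there is a constant $\delta>0$ such that 3-colourability of graphs with $m$ vertices and maximum degree at most four cannot be decided in time $O(2^{\delta m})$.*

In Sections 3–6 we fix an odd prime $p$ and put $\mathbb F=\mathbb F_p$ and $\zeta=e^{2\pi i/p}$. Implicit constants may depend on $p$. Vector spaces are finite-dimensional over $\mathbb F$, and $V^*$ is the dual of $V$. We identify the summands of a direct sum with subspaces of it.

## 3 Radical Patterns

Let $V$ and $\Lambda$ be vector spaces. A *pencil* on $V$ indexed by $\Lambda$ is a linear map $\mu\mapsto B_\mu$ from $\Lambda$ to the alternating bilinear forms on $V$. Equivalently, it is an alternating bilinear map $B\colon V\times V\to\Lambda^*$. The *radical* of $B_\mu$ is
$$\operatorname{rad}B_\mu=\{v\in V\mid B_\mu(v,V)=0\}.$$

A *pattern* is a family $N=(N_\mu)_{\mu\in\Lambda}$ of subspaces of $V$ of even codimension such that $N_0=V$ and
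$$N_\mu\cap N_\nu\subseteq N_{a\mu+b\nu}\qquad(\mu,\nu\in\Lambda,\ a,b\in\mathbb F).\tag{1}$$
A pencil $B$ *realises $N$ at $\mu$* if $\operatorname{rad}B_\mu=N_\mu$. It *realises $N$* if this holds for all $\mu$.

Every pattern defines a table. Put $\Omega=V\times\Lambda^*$ and $d_\mu=|V/N_\mu|^{1/2}$. For $\mu\in\Lambda$ and $\varphi\in N_\mu^*$, define a function on $\Omega$ by
$$
\chi_{\mu,\varphi}(v,w)=
\begin{cases}
d_\mu\,\zeta^{\varphi(v)+w(\mu)}&\text{if }v\in N_\mu,\\
0&\text{otherwise.}
\end{cases}
$$
By (1), the set $\Lambda_v=\{\mu\mid v\in N_\mu\}$ is a subspace for every $v\in V$. The functions $\chi_{\mu,\varphi}$ are constant on the blocks
$$\Omega_{v,\psi}=\{(v,w)\mid w|_{\Lambda_v}=\psi\}\qquad(v\in V,\ \psi\in\Lambda_v^*).$$
Let $T(N)$ be the matrix of their values. Its rows are indexed by the pairs $(\mu,\varphi)$ and its columns by the pairs $(v,\psi)$, with first column $(0,0)$.

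The numbers of rows and columns both equal the number of pairs $(\mu,v)$ with $v\in N_\mu$. Thus $T(N)$ is a table, and its order is
$$n=\sum_\mu|N_\mu|\,d_\mu^2=|V|\,|\Lambda|.$$
It has at least $\max(|V|,|\Lambda|)\geq\sqrt n$ rows and can be computed from $N$ in time $n^{O(1)}$.

For a pencil $B$, let $G_B$ be the group on $\Omega$ with multiplication
$$(v,w)(v',w')=\bigl(v+v',\ w+w'+\tfrac12B(v,v')\bigr).$$
This is Baer's construction [3]. The group has class at most two, and $(v,w)^j=(jv,jw)$. Conjugation by $(v',w')$ maps $(v,w)$ to $(v,w+B(v',v))$.

The description of the characters of $G_B$ is standard. We include a proof because we need it for one $\mu$ at a time.

**Lemma 4.** *If $B$ realises $N$ at $\mu$, then every $\chi_{\mu,\varphi}$ is an irreducible character of $G_B$. If $B$ realises $N$, then $T(N)$ is the character table of $G_B$.*

*Proof.* Let $S\supseteq N_\mu$ be a maximal subspace on which $B_\mu$ vanishes, so that $|V/S|=d_\mu$. Extend $\varphi$ to $S$. Then $(v,w)\mapsto\zeta^{\varphi(v)+w(\mu)}$ is a linear character of the normal subgroup $S\times\Lambda^*$. The induced character vanishes outside this subgroup. For $v\in S$ its value is
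$$\zeta^{\varphi(v)+w(\mu)}\sum_{v'\in V/S}\zeta^{B_\mu(v',v)}=\chi_{\mu,\varphi}(v,w).$$
Its squared norm is $d_\mu^2|N_\mu|/|V|=1$, so it is irreducible.

If $B$ realises $N$, these characters are distinct and their squared degrees sum to $|G_B|$. Hence they are all the irreducible characters. The conjugacy class of $(v,w)$ is $\{v\}\times(w+B(V,v))$, and the annihilator of $B(V,v)$ in $\Lambda$ is $\Lambda_v$. The classes are therefore the blocks $\Omega_{v,\psi}$. ∎

The converse requires no assumption on the group.

**Lemma 5.** *Suppose that $T(N)$ is the character table of a group $G$. Then there are a central subgroup $Z$ and isomorphisms $Z\cong\Lambda^*$ and $G/Z\cong V$ under which the commutator map of $G$ is a pencil realising $N$.*

*Proof.* For an element $g$ in column $(v,\psi)$, write $\bar g=v$. The rows $(0,\varphi)$ are linear characters, with values $\zeta^{\varphi(\bar g)}$. Since $\varphi$ ranges over $V^*$, the map $g\mapsto\bar g$ is a homomorphism onto $V$. Let $Z$ be its kernel.

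The subgroup $Z$ consists of the columns $(0,\psi)$ with $\psi\in\Lambda^*$. In these columns every entry has absolute value equal to the degree of its row. Each such column is therefore a single central element $z_\psi$, and $z_\psi$ acts as the scalar $\zeta^{\psi(\mu)}$ in the representation of row $(\mu,\varphi)$. Irreducible representations separate elements, so $\psi\mapsto z_\psi$ is an isomorphism $\Lambda^*\to Z$.

As $Z$ is central and $G/Z$ is abelian, commutators define a pencil $B\colon V\times V\to\Lambda^*$. Let $\rho$ be the representation of row $(\mu,0)$.

- If $\bar g\in\operatorname{rad}B_\mu$, then $\rho(g)$ commutes with $\rho(G)$. It is thus a scalar and has non-zero trace.
- Otherwise $g$ is conjugate to $gz$ for some $z\in Z$ such that $\rho(z)$ is a scalar different from $1$. Then $\rho(g)$ has trace zero.

The row is non-zero exactly when $\bar g\in N_\mu$. Hence $\operatorname{rad}B_\mu=N_\mu$. ∎

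## 4 Colourings and Quadrics

Let $\Gamma$ be a graph with $m$ vertices, at least one edge, and maximum degree at most four. Form $\Gamma'$ by adding a clique of $p-3$ vertices, each adjacent to all vertices of $\Gamma$. Then $\Gamma'$ has $O(m)$ edges, and it is $p$-colourable if and only if $\Gamma$ is 3-colourable. Put
$$s=\bigl\lceil(m\log m)^{1/3}\bigr\rceil.$$
The pattern we construct will live on spaces of dimension $O(s)$.

A *test* is a triple $\tau=(a,b,c)\in(\mathbb F^d)^3$ with $a\neq0$. A trilinear form $\Psi$ on $\mathbb F^d$ *passes* $\tau$ if $\Psi(a,b,c)\neq0$.

**Lemma 6.** *In polynomial time one can compute $d=O(m^{1/3})$ and a set of $O(m)$ tests, each with at most six non-zero coordinates. The set contains pairwise distinct tests $\tau_e$ indexed by the edges $e$ of $\Gamma'$, and the following hold.*

1. *If some trilinear form passes all tests, then $\Gamma$ is 3-colourable.*
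2. *For every map $f$ from the vertices of $\Gamma'$ to $\mathbb F$, some trilinear form passes all tests except the $\tau_e$ for which $e$ is monochromatic under $f$.*

*Proof.* Greedily partition $\Gamma'$ into $p+2$ independent sets. Let $D$ be the disjoint union of $\{0\}$ and sets $D_1,\dots,D_{p+2}$ of size $\lceil m^{1/3}\rceil$, and put $d=|D|$. Write $(\mathbf e_i)_{i\in D}$ for the standard basis of $\mathbb F^d$ and $\Psi_{ijk}=\Psi(\mathbf e_i,\mathbf e_j,\mathbf e_k)$. Assign distinct *cells* in $D_\kappa^3$ to the vertices of the $\kappa$-th independent set.

For an edge $e$ whose ends have cells $(i,j,k)$ and $(i',j',k')$, include the test
$$\tau_e=(\mathbf e_i-\mathbf e_{i'},\ \mathbf e_j+\mathbf e_{j'},\ \mathbf e_k+\mathbf e_{k'}).$$
The value $\Psi(\tau_e)$ is $\Psi_{ijk}-\Psi_{i'j'k'}$ plus a signed sum of the entries in six *mixed* cells. A mixed cell has coordinates in two different sets $D_\kappa$, so it is not the cell of a vertex.

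For each mixed cell $(\alpha,\beta,\gamma)$, also include the $p$ tests
$$(\mathbf e_\alpha,\ \mathbf e_\beta,\ \mathbf e_0+t\mathbf e_\gamma)\qquad(t\in\mathbb F).$$
A form passes all of these if and only if $\Psi_{\alpha\beta0}\neq0$ and $\Psi_{\alpha\beta\gamma}=0$. Thus, if all tests are passed, the entries in the vertex cells properly colour $\Gamma'$. This proves the first statement.

For the second, put $f(v)$ in the cell of each vertex $v$, put $1$ in each cell with third coordinate $0$, and put $0$ elsewhere. ∎

Next we write the set of tests as the projection of a set defined by quadrics.

**Lemma 7.** *In polynomial time one can compute*

- *a coordinate space $L$ of dimension $\Theta(s)$, with a distinguished coordinate $\lambda_0$,*
- *a linear surjection $\pi=(\pi_1,\pi_2,\pi_3)\colon L\to(\mathbb F^d)^3$, and*
- *a list of quadratic forms on $L$,*

*such that the set $\mathcal T$ of non-zero common zeros of these forms has the following properties. The coordinate $\lambda_0$ is non-zero on $\mathcal T$, the map $\pi$ sends $\{\lambda\in\mathcal T\mid\lambda_0=1\}$ onto the set of tests, and $\mathcal T$ contains no standard basis vector.*

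*Proof.* List the tests, with repetitions, as $\tau(i,j,h)$ for $(i,j,h)\in[s]^2\times[r]$, where $r=O(1+m/s^2)$.

Let $\Sigma=\mathbb F\times[3d]$. A symbol $\sigma=(t,\alpha)\in\Sigma$ represents the vector $\bar\sigma\in\mathbb F^{3d}$ with entry $t$ in position $\alpha$ and zeros elsewhere. Choose symbols such that
$$\tau(i,j,h)=\sum_{g=1}^6\overline{\sigma_g(i,j,h)}.$$
Encode the symbols by distinct bit strings of length $\ell=\lceil\log|\Sigma|\rceil$, and let $b_\beta(\sigma)$ be bit $\beta$ of $\sigma$. Note that $r\ell=O(s)$.

The coordinates of $L$ are $\lambda_0$, nine *selector blocks*
$$I^1,I^2\in\mathbb F^s,\qquad I^3\in\mathbb F^r,\qquad Y^1,\dots,Y^6\in\mathbb F^\Sigma,$$
and coordinates $w_{hg\beta}$ for $(h,g,\beta)\in[r]\times[6]\times[\ell]$. Thus $\dim L=\Theta(s)$. Define
$$\pi(\lambda)=\sum_{g,\sigma}Y^g_\sigma\,\bar\sigma,$$
which is clearly surjective. For every selector block $y$, impose
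$$y_\alpha y_{\alpha'}=0\quad(\alpha\neq\alpha'),\qquad\Bigl(\sum_\alpha y_\alpha-\lambda_0\Bigr)^2=0.\tag{2}$$
For all $h,g,\beta$, impose
$$w_{hg\beta}(w_{hg\beta}-\lambda_0)=0,\qquad \lambda_0w_{hg\beta}=\sum_{i,j}b_\beta(\sigma_g(i,j,h))\,I^1_iI^2_j.\tag{3}$$
For all $g,\beta$, impose
$$\sum_hI^3_h\,w_{hg\beta}=\lambda_0\sum_\sigma b_\beta(\sigma)\,Y^g_\sigma.\tag{4}$$

If $\lambda_0=0$, then (2) and (3) force all coordinates to vanish. Suppose that $\lambda_0=1$. Then (2) says that each selector block is a standard basis vector. Let $I^1,I^2,I^3$ select $i,j,h$, respectively. Equations (3) say that $w_{h'g\beta}=b_\beta(\sigma_g(i,j,h'))$ for all $h',g,\beta$. Equations (4) then say that $Y^g$ selects $\sigma_g(i,j,h)$.

So each triple $(i,j,h)$ gives exactly one solution with $\lambda_0=1$, and its image is $\tau(i,j,h)$. Every non-zero solution has at least ten non-zero coordinates. ∎

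We say that $\lambda\in\mathcal T$ *lies over* the test $\lambda_0^{-1}\pi(\lambda)$. A form $\Psi$ passes this test if and only if $\Psi(\pi\lambda)\neq0$. Moreover, $\pi_1\lambda\neq0$ for all $\lambda\in\mathcal T$.

Lemma 7 uses many more than $s$ equations. The usual projection argument reduces the number of equations in a bilinear system.

**Lemma 8.** *Let $F\colon L\times W\to\mathbb F^h$ be bilinear, and put $a=\dim L+\dim W$. In time $h^{O(1)}p^{O(a)}$ one can compute a bilinear map $C\colon L\times W\to M$ with $\dim M\leq a$ that has the same zeros as $F$.*

*Proof.* The set of values of $F$ has at most $p^a$ elements and is closed under scalar multiplication. If $h>a$, some vector supported on the first $a+1$ coordinates is not a value. The line it spans contains no non-zero value, so passing to the quotient by this line creates no new zeros. Repeat until the target has dimension at most $a$. ∎

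## 5 Prescribing Radicals

We first construct a linear family of maps whose kernels encode the tests. We then turn this family into a pattern.

**A family of kernels.** Let $W=W_1\oplus W_2$, where $W_1=\mathbb F^d\oplus\mathbb F^d$ and $W_2=L\oplus L$. We write $x=(x_1,x_2)$ for elements of $W_1$ and $z=(z_1,z_2)$ for elements of $W_2$.

For each quadratic form $q$ from Lemma 7, choose a bilinear form $\tilde q$ with $\tilde q(\lambda,\lambda)=q(\lambda)$. Consider the following equations, for $i=1,2$ and all $q$:
$$\lambda\wedge z_i=0,\qquad\tilde q(\lambda,z_i)=0,\qquad\pi_1\lambda\otimes(x_i-\pi_{i+1}z_i)=0.\tag{5}$$
They are bilinear in $\lambda\in L$ and $(x,z)\in W$. By Lemma 8, there are maps $C_\lambda\colon W\to M$, linear in $\lambda$, such that $\dim M=O(s)$ and $\ker C_\lambda$ is the solution space of (5).

For $\lambda\neq0$, the first two groups of equations say that $z_i\in\mathbb F\lambda$ if $\lambda\in\mathcal T$, and that $z_i=0$ otherwise. Hence, for $\lambda\neq0$,
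$$
\ker C_\lambda=
\begin{cases}
\langle k_1(\lambda),k_2(\lambda)\rangle&\text{if }\lambda\in\mathcal T,\\
0&\text{if }\lambda\notin\mathcal T\text{ and }\pi_1\lambda\neq0,\\
W_1&\text{if }\pi_1\lambda=0,
\end{cases}\tag{6}
$$
where
$$k_1(\lambda)=\bigl((\pi_2\lambda,0),(\lambda,0)\bigr),\qquad k_2(\lambda)=\bigl((0,\pi_3\lambda),(0,\lambda)\bigr).$$

Now put $L'=L\oplus\mathbb F\varepsilon_1$, $U=W_1\oplus W_2\oplus M$, and $Q=M\oplus W_1$. For $\nu=\lambda+t\varepsilon_1\in L'$, define $A_\nu\colon U\to Q$ by
$$A_\nu(x,z,y)=\bigl(C_\lambda(x,z)+ty,\ tx\bigr).$$
This is linear in $\nu$. The kernels $K_\nu=\ker A_\nu$ are
$$K_\lambda=\ker C_\lambda\oplus M,\qquad K_{\lambda+t\varepsilon_1}=\{z-t^{-1}C_\lambda z\mid z\in W_2\}\quad(t\neq0).\tag{7}$$
In particular, $K_{\varepsilon_1}=W_2$, whereas $K_\lambda\subseteq W_1\oplus M$ for every standard basis vector $\lambda$ of $L$. Therefore
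$$\bigcap_{\nu\in L'}K_\nu=0.\tag{8}$$

Call a pencil $X$ on $U$ indexed by $L'$ *admissible* if
$$X_\nu(K_\nu,U)=0\qquad\text{for all }\nu\in L'\setminus\mathcal T.$$
For $\lambda\in\mathcal T$, abbreviate $X[\lambda]=X_\lambda(k_1(\lambda),k_2(\lambda))$.

For an arbitrary pencil, this value could depend on all the auxiliary coordinates introduced in Lemma 7. The next lemma shows that admissibility removes this dependence.

**Lemma 9.**

1. *Let $X$ be admissible. Then $X_\lambda(M,U)=0$ for all $\lambda\in L$, and there is a trilinear form $\Psi$ such that $X[\lambda]=\Psi(\pi\lambda)$ for all $\lambda\in\mathcal T$.*
2. *For every trilinear form $\Psi$ there is an admissible pencil $X$ such that $X[\lambda]=\Psi(\pi\lambda)$ for all $\lambda\in\mathcal T$.*

*Proof.* Let $X$ be admissible. A standard basis vector $\lambda$ of $L$ lies outside $\mathcal T$ and satisfies $M\subseteq K_\lambda$. So $X_\lambda(M,U)=0$ for these vectors, and by linearity for all $\lambda\in L$.

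Put $\Phi=X_{\varepsilon_1}$. Since $K_{\varepsilon_1}=W_2$, we have $\Phi(W_2,U)=0$. Admissibility at $\lambda+\varepsilon_1$ gives $(X_\lambda+\Phi)(z-C_\lambda z,u)=0$. Two of the four terms vanish, which leaves
$$X_\lambda(z,u)=\Phi(C_\lambda z,u)\qquad(\lambda\in L,\ z\in W_2,\ u\in U).$$

Let $x+z$ and $x'+z'$ lie in $\ker C_\lambda$. Then $C_\lambda z=-C_\lambda x$ and $C_\lambda z'=-C_\lambda x'$. Consequently,
$$
\begin{aligned}
X_\lambda(x+z,x'+z')
&=X_\lambda(x,x')+X_\lambda(z,x'+z')-X_\lambda(z',x)\\
&=X_\lambda(x,x')-\Phi(C_\lambda x,x')+\Phi(C_\lambda x',x).
\end{aligned}
$$
The last expression defines a trilinear form $\Theta(\lambda,x,x')$ on $L\times W_1\times W_1$.

If $\pi_1\lambda=0$, then $\lambda\notin\mathcal T$ and $W_1\subseteq\ker C_\lambda\subseteq K_\lambda$. All three terms of $\Theta(\lambda,x,x')$ then vanish. We can thus define a trilinear form on $\mathbb F^d$ by
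$$\Psi(\pi_1\lambda,b,c)=\Theta\bigl(\lambda,(b,0),(0,c)\bigr).$$
Applying the computation above to $k_1(\lambda)$ and $k_2(\lambda)$ gives $X[\lambda]=\Psi(\pi\lambda)$.

Conversely, given $\Psi$, define
$$X_{\lambda+t\varepsilon_1}\bigl((x,z,y),(x',z',y')\bigr)=\Psi(\pi_1\lambda,x_1,x'_2)-\Psi(\pi_1\lambda,x'_1,x_2).$$
Then $X[\lambda]=\Psi(\pi\lambda)$ for $\lambda\in\mathcal T$. Let $\nu=\lambda+t\varepsilon_1\notin\mathcal T$. If $\pi_1\lambda=0$, then $X_\nu=0$. Otherwise, (6) and (7) show that every vector in $K_\nu$ has $x=0$. Hence $X$ is admissible. ∎

**The pattern.** Put
$$\Lambda=L'\oplus\mathbb F\varepsilon_0,\qquad R_0=U^*,\qquad R_1=Q^*,\qquad R=R_0\oplus R_1,\qquad V=U\oplus R.$$
For $\mu=\nu+t\varepsilon_0$ with $\nu\in L'$, define $\alpha_\mu\colon R\to U^*$ by
$$\alpha_\mu(r_0,r_1)=t\,r_0+r_1\circ A_\nu.$$
Extend the notation by setting $K_\mu=0$ for $\mu\notin L'$. For every $\mu\in\Lambda$, the image of $\alpha_\mu$ is then exactly the annihilator of $K_\mu$ in $U^*$. Define
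$$
N_\mu=
\begin{cases}
M\oplus\ker\alpha_\mu&\text{if }\mu\in\mathcal T,\\
K_\mu\oplus\ker\alpha_\mu&\text{otherwise.}
\end{cases}
$$
Clearly $N_0=V$. The other axioms of a pattern are verified in Proposition 12.

**Lemma 10.** *For every admissible pencil $X$ there is a pencil $B$ on $V$ indexed by $\Lambda$ such that $\operatorname{rad}B_\mu=N_\mu$, except possibly when $\mu\in\mathcal T$ and $X[\mu]=0$.*

*Proof.* Extend $X$ to $\Lambda$ by $X_{\varepsilon_0}=0$. For $u,u'\in U$ and $r,r'\in R$, set
$$B_\mu(u+r,u'+r')=X_\mu(u,u')+(\alpha_\mu r)(u')-(\alpha_\mu r')(u).$$
A vector $u+r$ lies in $\operatorname{rad}B_\mu$ if and only if
$$u\in K_\mu\qquad\text{and}\qquad X_\mu(u,\cdot)+\alpha_\mu r=0.\tag{9}$$
If $\mu\notin\mathcal T$, then $X_\mu(K_\mu,U)=0$, so the radical is $K_\mu\oplus\ker\alpha_\mu$.

Let $\mu\in\mathcal T$ with $X[\mu]\neq0$. We have $K_\mu=\langle k_1(\mu),k_2(\mu)\rangle\oplus M$, and $X_\mu(M,U)=0$ by Lemma 9. Restricting the equation in (9) to $K_\mu$ gives $X_\mu(u,K_\mu)=0$, which forces $u\in M$. For $u\in M$, the equation says that $\alpha_\mu r=0$. So the radical is $M\oplus\ker\alpha_\mu$. ∎

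The direction $\varepsilon_0$ is needed for the converse. It forces every pencil with these radicals to contain the maps $A_\nu$, up to a single change of basis.

**Lemma 11.** *Suppose that a pencil $B$ satisfies $\operatorname{rad}B_\mu=N_\mu$ for all $\mu\in\Lambda$. Then there is an admissible pencil $X$ with $X[\lambda]\neq0$ for all $\lambda\in\mathcal T$.*

*Proof.* We first determine $B_\nu(R,\cdot)$ for $\nu\in L'$. By definition,
$$N_{\varepsilon_0}=R_1\qquad\text{and}\qquad R_0\subseteq N_\nu.$$
For $\xi\in R_0=U^*$, put $\eta(\xi)=B_{\varepsilon_0}(\xi,\cdot)\in V^*$. The map $\eta$ is injective because $R_0\cap N_{\varepsilon_0}=0$.

For $r_1\in R_1$, the vector $(-r_1\circ A_\nu,\ r_1)\in R$ lies in $N_{\nu+\varepsilon_0}$. Expanding $B_{\nu+\varepsilon_0}=B_\nu+B_{\varepsilon_0}$ on this vector gives
$$B_\nu(r_1,\cdot)=\eta(r_1\circ A_\nu).\tag{10}$$

Every $\eta(\xi)$ vanishes on $R_1=N_{\varepsilon_0}$. The left side of (10) vanishes on $R_0$, and the functionals $r_1\circ A_\nu$ span $U^*$ by (8). Hence every $\eta(\xi)$ also vanishes on $R_0$. We may thus view $\eta$ as an injective linear map $U^*\to U^*$. It is the transpose of an invertible map $P\colon U\to U$. Together with (10) and $R_0\subseteq N_\nu$, this gives
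$$B_\nu(R,R)=0,\qquad B_\nu\bigl((r_0,r_1),u\bigr)=r_1(A_\nu Pu)\quad(u\in U).\tag{11}$$

Define
$$X_\nu(u,u')=B_\nu(P^{-1}u,P^{-1}u').$$
Let $\nu\in L'\setminus\mathcal T$. Since $K_\nu\subseteq\operatorname{rad}B_\nu$, equation (11) gives $PK_\nu\subseteq K_\nu$. As $P$ is invertible, $P^{-1}K_\nu=K_\nu$. Therefore $X_\nu(K_\nu,U)=0$, and $X$ is admissible.

Suppose that $X[\lambda]=0$ for some $\lambda\in\mathcal T$. By Lemma 9, $X_\lambda$ then vanishes on $K_\lambda\times K_\lambda$. Let $u\in K_\lambda$. The functional $X_\lambda(u,\cdot)$ vanishes on $\ker A_\lambda$, so it equals $r_1\circ A_\lambda$ for some $r_1\in R_1$. Put $v=P^{-1}u-r_1$. By (11), we have $B_\lambda(v,R)=0$, and for every $u'\in U$,
$$B_\lambda(v,P^{-1}u')=X_\lambda(u,u')-r_1(A_\lambda u')=0.$$
Thus $v\in N_\lambda$, and so $P^{-1}u\in M$. We conclude that $P^{-1}K_\lambda\subseteq M$. This contradicts $\dim K_\lambda=\dim M+2$. ∎

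We collect the properties of the construction. Say that $\mu\in\Lambda$ *belongs to* an edge $e$ of $\Gamma'$ if $\mu\in\mathcal T$ and $\mu$ lies over $\tau_e$. Each $\mu$ belongs to at most one edge.

**Proposition 12.** *The family $N$ is a pattern. The table $T(N)$ has order $2^{\Theta(s)}$ and can be computed from $\Gamma$ in time $2^{O(s)}$. Moreover:*

1. *For every map $f$ from the vertices of $\Gamma'$ to $\mathbb F$, some pencil realises $N$ at every $\mu$ that does not belong to a monochromatic edge.*
2. *Some pencil realises $N$ if and only if $\Gamma$ is 3-colourable.*

*Proof.* Both $V$ and $\Lambda$ have dimension $\Theta(s)$. The running time follows from Lemmas 6–8 and Gaussian elimination for each $\mu\in\Lambda$.

The first statement follows from Lemma 6(2), Lemma 9(2), and Lemma 10. It also gives the 'if' direction of the second statement. The 'only if' direction follows from Lemma 11, Lemma 9(1), and Lemma 6(1).

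Finally, any three edges can be properly coloured with $p\geq3$ colours. By the first statement, for any three elements of $\Lambda$ there is a single pencil whose radicals at these elements are the prescribed subspaces. Radicals of alternating forms have even codimension, and the radicals of a pencil satisfy (1). So $N$ is a pattern. ∎

## 6 Hardness of Recognising Character Tables

We can now prove the lower bound and draw some consequences.

*Proof of Theorem 1(2).* Given $\Gamma$, compute $T(N)$ as in Proposition 12. If $\Gamma$ is 3-colourable, then Lemma 4 shows that $T(N)$ is the character table of a group of exponent $p$ and class at most two. Otherwise, Lemma 5 shows that $T(N)$ is not the character table of any group.

The table has at least $\sqrt n$ rows and size $n^{O(1)}$. Since $\log n=\Theta((m\log m)^{1/3})$, we have
$$n=2^{o(m)}\qquad\text{and}\qquad\frac{\log^3n}{\log\log n}=\Theta(m).\tag{12}$$
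An algorithm as in the statement would therefore decide 3-colourability of $\Gamma$ in time $2^{O(cm)+o(m)}$. For sufficiently small $c$, this contradicts Lemma 3. ∎

**Remark 13.** The lower bound persists if the input also specifies power maps. In every group $G_B$ with $B$ realising $N$, the $j$-th power map sends column $(v,\psi)$ to $(jv,j\psi)$ if $p\nmid j$, and to $(0,0)$ otherwise. The reduction can write down these maps without knowing $B$.

Finding a group is just as hard when the input is known to be a character table.

**Corollary 14.** *Assuming ETH, there is a constant $c>0$ such that no algorithm, given a character table $T$ of order $n$, computes the multiplication table of some group with character table $T$ in time $|T|^{O(1)}\,2^{c\log^3n/\log\log n}$.*

*Proof.* Run such an algorithm on $T(N)$, stopping it if it exceeds its time bound. Reject unless the output is a group $G$ of order $n$.

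Search for a subgroup $Z$ and isomorphisms as in Lemma 5. They are specified by the images of a basis of $\Lambda^*$ and by lifts of a basis of $V$, that is, by $\log_pn$ elements of $G$. Each choice can be checked in time $n^{O(1)}$, so the search takes time $2^{O(\log^2n)}=2^{o(m)}$.

If $\Gamma$ is 3-colourable, the search succeeds by Lemma 5. If the search succeeds, some pencil realises $N$, so $\Gamma$ is 3-colourable. Now apply (12) and Lemma 3. ∎

For the unconditional result, we apply the construction to graphs that become 3-colourable when any edge is deleted.

*Proof of Theorem 2.* For $t\geq2$, let $\Gamma$ have vertices $v_0,\dots,v_t$ and $a_i,b_i$ for $i\in[t]$. Join $a_i$ to $b_i$, join both to $v_{i-1}$ and $v_i$, and add the edge $v_0v_t$. This graph has $m=3t+1$ vertices, $5t+1$ edges, and maximum degree four.

In a proper 3-colouring, $v_{i-1}$ and $v_i$ must have the same colour, which conflicts with the edge $v_0v_t$. So $T(N)$ is not a character table.

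On the other hand, $\Gamma-e$ is 3-colourable for every edge $e$. This is clear for $e=v_0v_t$. If $e$ is one of the five edges meeting $\{a_i,b_i\}$, give $v_0,\dots,v_{i-1}$ one colour and $v_i,\dots,v_t$ another. This extends to a proper colouring of $\Gamma-e$.

Consider at most $m$ rows of $T(N)$. Since $\Gamma$ has more than $m$ edges, there is an edge $e$ of $\Gamma$ to which none of their indices $\mu$ belongs. Apply Proposition 12(1) to a proper $p$-colouring of $\Gamma'-e$. The resulting pencil $B$ realises $N$ at all these indices. By Lemma 4, the chosen rows are irreducible characters of $G_B$, whose underlying set is $\Omega$. The bound on the number of rows follows from (12). ∎

For large $n$, any three rows of these tables are irreducible characters of one group on $\Omega$. The rows are therefore an orthonormal basis of the functions that are constant on blocks, and the product of any two is a non-negative integer combination of rows.

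## 7 A Quasipolynomial Algorithm

For the upper bound we need to list the groups of a given order. The following lemma combines classical extension theory with results that depend on the classification of finite simple groups. Its proof is in the appendix. The lower bounds above do not use the classification.

**Lemma 15.** *In time $2^{O(\log^3n)}$ one can compute a list of multiplication tables that contains, up to isomorphism and possibly with repetitions, every group of order $n$.*

*Proof of Theorem 1(1).* Reject if $T$ has more than $n$ rows. Otherwise, run through the groups of order $n$ in the list from Lemma 15. The character table of each can be computed in time $n^{O(1)}$ by the algorithm of Babai and Rónyai [2].

It remains to decide whether this table equals $T$ up to permutations of rows and columns. Equality of entries can be tested in polynomial time. The question then becomes an isomorphism problem for edge-coloured bipartite graphs, and hence for graphs with $n^{O(1)}$ vertices. Babai's algorithm [1], with Helfgott's analysis [12], decides isomorphism of $v$-vertex graphs in time $2^{O(\log^3v)}$. This gives the stated bound. ∎

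**Corollary 16.** *Restricted to tables of order $n$ with at least $\sqrt n$ rows, the recognition problem is in NP. Assuming ETH, it is neither in P nor NP-hard.*

*Proof.* A multiplication table, together with orderings of its classes and characters, is a certificate of polynomial size. It can be checked in polynomial time by [2]. Theorem 1(2) excludes membership in P. By Theorem 1(1), NP-hardness would give a quasipolynomial algorithm for 3-SAT. ∎

## 8 Conclusion and Open Problems

There are several forms that a solution of Brauer's problem could have taken:

- **(A)** conditions that concern boundedly many rows at a time, and that hold whenever these rows are irreducible characters of a common group;
- **(B)** an arbitrary criterion that can be tested in polynomial time;
- **(C)** a procedure that reconstructs a group from a genuine table in time polynomial in its order;
- **(D)** a search through the groups of the prescribed order.

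Theorem 2 excludes (A). Assuming ETH, Theorem 1 excludes (B), and Corollary 14 excludes (C). Under the same hypothesis, (D) is optimal up to a factor $O(\log\log n)$ in the exponent.

The following questions remain.

- Can the factor $\log\log n$ be removed? In our reduction it arises because each test takes $\Theta(\log m)$ bits to describe.
- Does the lower bound hold for tables of $2$-power order, or for tables with integer entries?
- What is the complexity in terms of $|T|$ alone? The upper bound in Theorem 1 is quasipolynomial in the order, which may be much larger than the table.

## A Proof of Lemma 15

We use three consequences of the classification of finite simple groups.

- There are at most two simple groups of any given order. The multiplication tables of those of order at most $n$ can be constructed in time $n^{O(1)}$ from their standard permutation or matrix descriptions.
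- Every finite simple group is generated by two elements.
- If $S$ is simple and $Y$ is a finite-dimensional $S$-module over a field, then $\dim H^2(S,Y)\leq17.5\dim Y$. This is proved in [11], and is elementary for cyclic $S$.

Applying the last statement to composition factors gives $|H^2(S,Y)|\leq|Y|^{17.5}$ for every finite $S$-module $Y$.

A group of order $n$ is obtained from the trivial group in at most $\log n$ steps. Each step passes from a group $E$ to a group with normal subgroup $E$ and simple quotient $S$. It therefore suffices to list all such extensions in time $n^{O(\log n)}$, given $E$ and $S$ with $|E||S|\leq n$.

Fix two generators of $S$. For each $g\in S$, fix a word representing $g$, using the empty word for the identity. In an extension, choose lifts of the two generators. Evaluating the words on these lifts gives a transversal, which acts on $E$ by automorphisms $\theta_g$.

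The family $(\theta_g)$ is determined by two automorphisms of $E$. Since $E$ has a generating set of size at most $\log n$, we can run through all possibilities in time $n^{O(\log n)}$.

For a fixed family $(\theta_g)$, extensions are described by maps $f\colon S\times S\to E$ with $f(1,g)=f(g,1)=1$ and
$$\theta_g\theta_h=\operatorname{conj}_{f(g,h)}\circ\,\theta_{gh},\qquad f(g,h)\,f(gh,k)=\theta_g(f(h,k))\,f(g,hk);$$
see [9]. If the first condition can be satisfied, it determines each $f(g,h)$ modulo the centre $Z(E)$, and the $\theta_g$ make $Z(E)$ an $S$-module.

Choose one map $f_0$ satisfying the first condition and the normalisation, and write $f=zf_0$ with $z\colon S\times S\to Z(E)$. The second condition becomes a system of $n^{O(1)}$ inhomogeneous linear equations for $z$. If it is solvable, its solutions form a coset of the group of normalised 2-cocycles. Solutions that differ by a coboundary give isomorphic groups.

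There are at most $|H^2(S,Z(E))|\leq n^{17.5}$ classes of solutions. Integer linear algebra yields a representative of each, and hence its multiplication table, in time $n^{O(1)}$.

Each step thus takes time $n^{O(\log n)}$ and produces at most $n^{O(\log n)}$ groups. After at most $\log n$ steps, the total time is $2^{O(\log^3n)}$. ∎
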